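# Optimal interior regularity for games and equations involving eigenvalues of the Hessian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanc, Han, Parviainen and Ruosteenoja proved an asymptotic Hölder estimate, with any exponent below 1/2, for the dynamic programming principle associated with $\sum_j\alpha_j\lambda_j(D^2u)=0$ when $\alpha_1\alpha_n>0$. We prove an asymptotic Lipschitz estimate under the sharp condition $\alpha_1+\alpha_n>0$. For the model equation $\alpha_1\lambda_1+\alpha_n\lambda_n=0$ with both weights positive, we prove the optimal $C^{1,1}$ estimate, both for the dynamic programming principle and for viscosity solutions. For viscosity solutions the $C^{1,1}$ estimate holds for a larger class of weights. The best previous estimate for these degenerate equations in general dimension was Lipschitz.

## 1. Introduction

Let $n\ge2$, $\alpha_j\ge0$ and $\sum_{j=1}^n\alpha_j=1$. For $\varepsilon>0$ and $|v|=1$ put
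$$A_vf(x)=\tfrac12\big(f(x+\varepsilon v)+f(x-\varepsilon v)\big).$$
We study the dynamic programming principle
$$u(x)=\sum_{j=1}^n\alpha_j\inf_{\dim S=j}\ \sup_{v\in S,\,|v|=1}A_vu(x)\tag{DPP}$$
and its limit equation
$$F(D^2u):=\sum_{j=1}^n\alpha_j\lambda_j(D^2u)=0,\qquad \lambda_1\le\dots\le\lambda_n.\tag{PDE}$$
A *solution of* (DPP) *in a ball* $B$ is a bounded function on $B$ that satisfies the identity whenever $\overline{B_\varepsilon(x)}\subset B$. No measurability is assumed.

### Previous results

For (DPP), the best result I know of is the main theorem of Blanc, Han, Parviainen and Ruosteenoja [BHPR]. If $\alpha_1\alpha_n>0$, then in the interior
$$|u(x)-u(z)|\le C(|x-z|^\delta+\varepsilon^\delta)\quad\text{for every }0<\delta<\tfrac12 .$$
The asymptotic $C^{1,\gamma}$ theory of [BPR] concerns uniformly elliptic schemes and does not cover (DPP).

For (PDE) with $\alpha_1\alpha_n>0$, Ferrari and Vitolo [FV] proved Hölder estimates. Ferrari and Galise [FG] found an explicit exponent, at most $1/2$. Vitolo [Vi] proved a Lipschitz estimate under a condition at infinity. The strongest result is the recent theorem of Caneti and Ferrari [CF]: all viscosity solutions are locally Lipschitz if and only if $\alpha_1+\alpha_n>0$.

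If all weights are positive, $F$ is uniformly elliptic and the theory of [CC] applies. Collins [Co] proved a priori $C^{2,\alpha}$ estimates for smooth solutions of uniformly elliptic equations of the form convex plus concave. If some weight vanishes, $F$ is not uniformly elliptic. For example, when $n\ge3$ the operator $\lambda_1+\lambda_n$ is degenerate, and is neither convex nor concave.

### New results

We use the condition
$$\alpha_1\alpha_n>0,\qquad\sum_{j=1}^{n-1}|\alpha_{j+1}-\alpha_j|\le\alpha_1+\alpha_n.\tag{V}$$
It holds whenever $\alpha_1\alpha_n>0$ and the weights are first nonincreasing and then nondecreasing. In particular it covers $\alpha_1\lambda_1+\alpha_n\lambda_n$ in every dimension. When $n=3$ it covers every degenerate equation considered in [BHPR].

**Theorem A.** *Let $u$ solve* (DPP) *in $B_{2r}$, and let $M=\sup_{B_{2r}}|u|$.*

**(a)** *If $\alpha_1+\alpha_n>0$, then*
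$$|u(x)-u(z)|\le CM\,\frac{|x-z|+\varepsilon}{r}\qquad(x,z\in B_r),$$
*where $C$ depends only on $\max(\alpha_1,\alpha_n)$.*

**(b)** *If* (V) *holds and $0<\gamma<1$, then for each $x\in B_r$ there is $p_x\in\mathbb R^n$ with $|p_x|\le CM/r$ such that*
$$|u(z)-u(x)-p_x\cdot(z-x)|\le CM\Big(\frac{|x-z|+\varepsilon}{r}\Big)^{1+\gamma}\qquad(z\in B_r),$$
*where $C=C(n,\alpha,\gamma)$.*

**(c)** *If $\alpha_1\alpha_n>0$ and all other weights vanish, then* (b) *also holds with $\gamma=1$.*

**Theorem B.** *Assume* (V). *Every bounded continuous viscosity solution of* (PDE) *in $B_{2r}$ belongs to $C^{1,1}(B_r)$, and*
$$\|D^2u\|_{L^\infty(B_r)}\le C(n,\alpha)\,r^{-2}\sup_{B_{2r}}|u|.$$

Part (a) improves both the exponent and the hypothesis of [BHPR]. Parts (b) and (c) and Theorem B go beyond the Lipschitz regularity of [CF]. I do not settle whether solutions are $C^1$ for degenerate weights with $\alpha_1\alpha_n>0$ that violate (V).

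### Sharpness

The following functions solve (DPP) for every $\varepsilon$. The continuous ones therefore solve (PDE), by Lemma 2(i) below.

1. If $\alpha_1=\alpha_n=0$, every bounded function of $x_1$ is a solution. Indeed, every subspace of dimension at least 2 meets $e_1^\perp$ nontrivially, and $e_1^\perp$ contains subspaces of every dimension up to $n-1$. So the hypothesis of (a) is necessary.

2. For the same reasons, $|x_1|$ is a solution if $\alpha_n=0$, and $-|x_1|$ is a solution if $\alpha_1=0$. So any regularity beyond Lipschitz requires $\alpha_1\alpha_n>0$.

3. Suppose $\alpha_1\alpha_n>0$ and $\alpha_k=0$. Put $a=\sum_{j<k}\alpha_j$, $b=\sum_{j>k}\alpha_j$, $c=\min(a,b)$, and
$$u=-b\sum_{j<k}x_j^2+c\,x_k|x_k|+a\sum_{j>k}x_j^2 .$$
Then $\varepsilon^{-2}(A_vu-u)$ lies between the two quadratic forms $\operatorname{diag}(-b,\dots,-b,\pm c,a,\dots,a)$. Its $j$-th min–max value is $-b$ for $j<k$ and $a$ for $j>k$. Thus $u$ is a solution, and it is not $C^2$. Hence Theorem B is optimal in every degenerate case it covers, and Theorem A(c) is optimal for $n\ge3$.

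### Method

Part (a) uses doubling of variables [IL] and coupling [LP, BHPR], with a tilted reflection. Lemma 1 is a discrete counterpart of [CF, Lemma 3.1].

For the higher estimates we split the scheme into a convex part $P$ and a concave part $N$. Iterating $P$ preserves subsolutions; this is a discrete relative of [Co, Lemma 2.1]. The weak Harnack inequality used in [Co] is not available for our linearized operator. We replace it by a comparison of the iterates of $P$ and $N$ run at slightly different speeds (Proposition 4). An almost convexity property in the number of iterations then brings the estimate down to scale $\varepsilon$.

## 2. Proof of Theorem A(a)

Call a functional $G$ on bounded functions on the unit sphere an *average* if it is monotone, positively homogeneous, and satisfies $G(g+c)=G(g)+c$ for constants $c$. Then $G(g)-G(g')\le\sup(g-g')$.

Let $a=\max(\alpha_1,\alpha_n)$. After replacing $u$ by $-u$ if necessary, (DPP) has the form
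$$u(x)=a\inf_{|v|=1}A_vu(x)+(1-a)\,G\big(v\mapsto A_vu(x)\big)\tag{2.1}$$
for an average $G$. Put $\omega(\rho)=\rho-\frac13\rho^{3/2}$, so that $\rho/2\le\omega(\rho)\le\rho$ on $[0,2]$.

**Lemma 1.** *If $4\varepsilon\le|z|\le1$ and $|w|=1$, there is a unit vector $v$ with*
$$\tfrac12\sum_\pm\omega\big(|z\pm\varepsilon(v-w)|\big)\le\omega(|z|)-\varepsilon^2/400 .$$

*Proof.* Write $z=\rho e$ with $|e|=1$. Changing the signs of both $v$ and $w$, we may assume $c=w\cdot e\ge0$. Let $\sigma=(\sqrt\rho/20)^{1/2}<1$, and let $v$ be the reflection of $w$ in the hyperplane $(e+\sigma w)^\perp$. Then
$$d:=w-v=s(e+\sigma w),\qquad s=\frac{2(c+\sigma)}{1+2c\sigma+\sigma^2}\ge\sigma .$$
The number $b=d\cdot e$ satisfies $\sigma\le s\le b\le2$. The component of $d$ orthogonal to $e$ has length at most $\sigma b$. Since $\rho\pm\varepsilon b\in[\rho/2,3\rho/2]$,
$$0\le|z\pm\varepsilon d|-(\rho\pm\varepsilon b)\le\varepsilon^2\sigma^2b^2/\rho .$$
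We have $\omega'\le1$ everywhere, and $\omega''\le-1/(5\sqrt\rho)$ on $[\rho/2,3\rho/2]$. Hence
$$\tfrac12\sum_\pm\omega(|z\pm\varepsilon d|)-\omega(\rho)\le\varepsilon^2b^2\Big(\frac{\sigma^2}\rho-\frac1{10\sqrt\rho}\Big)=-\frac{\varepsilon^2b^2}{20\sqrt\rho}\le-\frac{\varepsilon^2}{400}.\qquad\square$$

By translation and scaling, it suffices to show that a solution of (2.1) in $B_1$ with $|u|\le1$ satisfies $u(x)-u(0)\le C(|x|+\varepsilon)$ in $B_1$. We may assume $\varepsilon<1/8$. Set $L=33\cdot400/a$ and
$$\Psi(x,y)=u(x)-u(y)-L\omega(|x-y|)-32|y|^2,\qquad m=\sup_{B_1\times B_1}\Psi .$$
Consider a pair with $\Psi(x,y)>0$. Then $|y|<1/4$ and $|x-y|<1/4$, so all points used below lie in $B_1$.

*Case $|x-y|\ge4\varepsilon$.* For all unit vectors $v,w$,
$$A_vu(x)-A_wu(y)\le m+32(|y|^2+\varepsilon^2)+\frac L2\sum_\pm\omega\big(|x-y\pm\varepsilon(v-w)|\big).$$
Subtract (2.1) at $y$ from (2.1) at $x$. Use Lemma 1 for the difference of the infima, and $v=w$ for the difference of the $G$ terms. This gives
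$$\Psi(x,y)\le m+32\varepsilon^2-aL\varepsilon^2/400=m-\varepsilon^2 .$$

*Case $|x-y|<4\varepsilon$.* Since $n\ge2$, there are points $x=x_0,x_1,\dots,x_4=y$ with $|x_{i+1}-x_i|=\varepsilon$. Let $H$ be the supremum of $u$ on $\overline{B_{4\varepsilon}(x)}$. By (2.1),
$$H-u(x_i)\ge\tfrac a2\big(H-u(x_{i+1})\big)\qquad(0\le i\le3).$$
With $p=(a/2)^4$ we obtain
$$u(x)-u(y)\le(1-p)(H-u(y))\le(1-p)(m+8L\varepsilon+32|y|^2).$$
Thus $\Psi(x,y)\le(1-p)(m+8L\varepsilon)$.

The two cases give $m\le\max\{0,\ m-\varepsilon^2,\ (1-p)(m+8L\varepsilon)\}$. Hence $m\le8L\varepsilon/p$, and taking $y=0$ finishes the proof. $\square$

## 3. Limits of schemes

Let $G$ be an average with $G(v\mapsto\langle Xv,v\rangle)=F(X)$ for all symmetric matrices $X$. Put $T_\varepsilon f(x)=G(v\mapsto A_vf(x))$. By the Courant–Fischer theorem, the right side of (DPP) is one such scheme.

We use the comparison principle [BHPR, Theorem 2.3]: in a bounded domain, an upper semicontinuous subsolution of (PDE) lies below a lower semicontinuous supersolution if it does so on the boundary. The next lemma is the standard argument of [BS].

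**Lemma 2.** (i) *If uniformly bounded functions satisfy $u^\varepsilon=T_\varepsilon u^\varepsilon$, their upper and lower half-relaxed limits as $\varepsilon\to0$ are respectively a subsolution and a supersolution of* (PDE).

(ii) *If $B$ is a ball and $u\in C(\overline B)$ solves* (PDE) *in $B$, there are bounded functions with $u^\varepsilon=T_\varepsilon u^\varepsilon$ in $B$ and $u^\varepsilon\to u$ uniformly on $\overline B$.*

*Proof.* (i) For $\varphi\in C^2$ we have $T_\varepsilon\varphi=\varphi+\frac{\varepsilon^2}2F(D^2\varphi)+o(\varepsilon^2)$ locally uniformly. Suppose $\varphi$ touches the upper limit strictly from above at $x$. Along a subsequence there are points $x_\varepsilon\to x$ at which $u^\varepsilon-\varphi$ is within $\varepsilon^3$ of its supremum over a fixed neighborhood of $x$. Monotonicity gives $T_\varepsilon\varphi(x_\varepsilon)\ge\varphi(x_\varepsilon)-\varepsilon^3$, so $F(D^2\varphi(x))\ge0$. The lower limit is treated in the same way.

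(ii) Extend $u$ to a bounded continuous function $g$ on $\mathbb R^n$. The functions that equal $g$ outside $B$ and are bounded in modulus by $\sup|g|$ form a complete lattice. Applying $T_\varepsilon$ inside $B$ is a monotone self-map of this lattice. By Tarski's theorem it has a fixed point $u^\varepsilon$.

Let $\ell$ be affine with $\ell>g$ on $\partial B$. For small $\varepsilon$ we have $\ell\ge g$ on the outer $\varepsilon$-collar of $B$. For $\eta>0$, the function $f=u^\varepsilon-\ell+\eta|x|^2$ satisfies $f=T_\varepsilon f-\eta\varepsilon^2$ in $B$. So its supremum over $B$ is at most its supremum over the collar. Letting $\eta\to0$ gives $u^\varepsilon\le\ell$ in $B$. The same argument applies from below.

By strict convexity of $B$, these affine barriers can be chosen arbitrarily close to $g$ at any given boundary point. Both half-relaxed limits therefore equal $u$ on $\partial B$. By (i) and comparison they equal $u$ on $\overline B$, which gives uniform convergence. $\square$

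In particular, Theorem A(a) gives the interior Lipschitz estimate for (PDE), which is contained in [CF].

## 4. The main estimate for convex plus concave schemes

In this section constants depend only on $n$. Let $\mathcal M^+$ and $\mathcal M^-$ be nonempty families of finitely supported probability measures on $\overline{B_1}$, each invariant under $z\mapsto-z$. Define
$$Pf(x)=\sup_{\nu\in\mathcal M^+}\int f(x+\varepsilon z)\,d\nu(z),\qquad Nf(x)=\inf_{\nu\in\mathcal M^-}\int f(x+\varepsilon z)\,d\nu(z).$$
Both operators are monotone and commute with translations. If $\psi$ is $\kappa|x|^2$ plus an affine function, with $\kappa\ge0$, then
$$P(f+\psi)\le Pf+\psi+\kappa\varepsilon^2,\qquad N(f+\psi)\le Nf+\psi+\kappa\varepsilon^2.\tag{4.1}$$

Assume that $\varepsilon\le\delta\le1$ and that $u:B_4\to\mathbb R$ satisfies
$$u(0)=0,\qquad|u(x)-u(y)|\le|x-y|+\delta\ \text{ in }B_4,\qquad Pu-u=u-Nu\ge0\ \text{ in }B_2.\tag{H}$$

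Let $q(x)=5|x|-7$. Define $U_0=\max(u,q)$ and $W_0=\min(u,-q)$ in $B_4$, and $U_0=q$, $W_0=-q$ elsewhere. Since $|u|\le|x|+1$, we have $U_0=W_0=u$ in $B_1$, and $U_0=-W_0=q$ outside $B_2$. Put
$$U_k=P^kU_0,\quad W_k=N^kW_0,\quad U(x,s)=U_{\lfloor s/\varepsilon^2\rfloor}(x),\quad W(x,s)=W_{\lfloor s/\varepsilon^2\rfloor}(x).$$
Replacing $u$ by $-u$ and exchanging $\mathcal M^\pm$ preserves (H) and replaces $(U,W)$ by $(-W,-U)$. So every statement about $U$ has a counterpart for $W$.

**Lemma 3.** *On $\mathbb R^n$ we have $U_k\le U_{k+1}$ and*
$$2U_k\le U_{k+1}+NU_k,\tag{4.2}$$
$$|U(x,s)-U(y,s')|\le7\big(|x-y|+|s-s'|^{1/2}+\delta\big).\tag{4.3}$$

*Proof.* Consider first $k=0$. At a point where $U_0=q$, we have $PU_0\ge q$ and $NU_0\ge q$, because $U_0\ge q$ everywhere and $q$ is convex. Any other point lies in $B_2$, and there $U_0=u$, $PU_0\ge Pu$ and $NU_0\ge Nu$. In both cases $U_0\le PU_0$ and $2U_0\le PU_0+NU_0$.

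Monotonicity in $k$ follows by applying $P$. Now assume (4.2) for some $k$. Let $\nu\in\mathcal M^-$ and write $A_\nu f=\int f(\cdot+\varepsilon z)\,d\nu$. Since $P$ is sublinear and commutes with translations,
$$2U_{k+1}\le P(U_{k+1}+A_\nu U_k)\le U_{k+2}+A_\nu U_{k+1}.$$
Taking the infimum over $\nu$ gives (4.2) for $k+1$.

The bound $U_0(x)-U_0(y)\le5|x-y|+\delta$ follows from the definition, and it is preserved by $P$. Hence, for every $\rho>0$,
$$U_k(y)\le U_k(x)+\delta+\tfrac52\big(\rho+|y-x|^2/\rho\big).$$
Apply $P^j$ in the variable $y$, use (4.1), and take $\rho=\varepsilon\sqrt j$. This gives $0\le U_{k+j}-U_k\le5\varepsilon\sqrt j+\delta$, and (4.3) follows. $\square$

Lemma 3 bounds $U(\cdot,t)-u$ by a quantity of order $\sqrt t$. The next result improves this to order $t$.

**Proposition 4.** *Assume* (H). *If $0<t\le\frac12$, $\delta\le t^3$ and $\varepsilon\le t^6$, then*
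$$u-Ct\le W(\cdot,t)\le u\le U(\cdot,t)\le u+Ct\qquad\text{in }B_{1/2}.$$

*Proof.* **Step 1: a smooth version of $U$ that can be run more slowly.** Put $h=t^3$, so that $\delta\le h$ and $\varepsilon\le h^2$. Let $U^*$ be the upper semicontinuous envelope of $U$ in $x$. It is Borel, and $0\le U^*-U\le\delta$. Fix a probability density $\eta\in C_c^\infty(B_1\times(0,1))$. For $s\ge0$ define
$$V(x,s)=\iint U^*(x+h\xi,\,s+h^2\sigma)\,\eta(\xi,\sigma)\,d\xi\,d\sigma .$$
By (4.3),
$$|V-U|\le Ch,\qquad|D_x^i\partial_s^jV|\le Ch^{1-i-2j}\quad(i+j\ge1).\tag{4.4}$$

Let $\nu\in\mathcal M^-$. The inequality $2U_k\le U_{k+1}+A_\nu U_k$ passes to upper semicontinuous envelopes and then to $V$:
$$2V(x,s)\le V(x,s+\varepsilon^2)+\int V(x+\varepsilon z,s)\,d\nu .$$
Taylor's formula, the symmetry of $\nu$ and (4.4) give
$$\mathcal L_\nu V:=\partial_sV+\tfrac12\int\langle D^2_xVz,z\rangle\,d\nu\ge-C\varepsilon^2h^{-3}\ge-Ch .$$
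For $0\le\zeta\le1$ the same expansion gives
$$\int V(x+\zeta\varepsilon z,\,s+\zeta^2\varepsilon^2)\,d\nu=V(x,s)+\zeta^2\varepsilon^2\mathcal L_\nu V(x,s)+O(\varepsilon^4h^{-3}).$$
Therefore
$$V(x,s)\le\int V(x+\zeta\varepsilon z,\,s+\zeta^2\varepsilon^2)\,d\nu+Ch\varepsilon^2\qquad(\nu\in\mathcal M^-,\ 0\le\zeta\le1).\tag{4.5}$$

**Step 2: localization.** Let $Q=U(\cdot,t)-W(\cdot,t)$. By Lemma 3, in $B_1$ we have $W\le u\le U$ and $0\le Q\le C$. Set
$$K=1+t^{-1}\sup_{x\in B_1}(1-|x|)^2Q(x)<\infty .$$
Fix $x_0\in B_1$, and put
$$d=1-|x_0|,\qquad\theta=t\sqrt K/d^2\ge t.$$
We will show that
$$Q(x_0)\le C\theta.\tag{4.6}$$
As $x_0$ is arbitrary, this gives $K\le1+C\sqrt K$. Hence $K\le C$, which proves the proposition.

If $\theta\ge1$, then (4.6) is clear. So assume $\theta<1$. Then $d>\sqrt t>4\varepsilon$.

In the ball $D=B_{d/2}(x_0)$ we have $Q\le4Kt/d^2$. For $x,y\in D$ and $s,s'\in[0,t]$, monotonicity in time, (4.3) and (4.4) yield
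$$V(x,s)-W(y,s')-\frac{|x-y|^2}t\le Q(y)+7|x-y|-\frac{|x-y|^2}t+Ch\le\frac{C_1Kt}{d^2}.$$
Define
$$\Phi(x,y)=\frac{|x-y|^2}t+\kappa\big(|x-x_0|^2+|y-x_0|^2\big),\qquad\kappa=\frac{16C_1Kt}{d^4}=\frac{16C_1\theta^2}t .$$
For the same $x,y,s,s'$ we then have
$$V(x,s)-W(y,s')-\Phi(x,y)\le0\quad\text{unless }x,y\in B_{d/4}(x_0).\tag{4.7}$$

From now on $\zeta=1-\theta$. By symmetry of $\nu$,
$$\int\Phi(x+\zeta\varepsilon z,\,y+\varepsilon z)\,d\nu\le\Phi(x,y)+\varepsilon^2\Big(\frac{\theta^2}t+2\kappa\Big)\le\Phi(x,y)+\frac{C\varepsilon^2\theta^2}t.\tag{4.8}$$

**Step 3: exchanging the two iterations.** For $0\le s\le t$ let
$$a(s)=\sup_{D\times D}\big[U(x,s)-u(y)-\Phi(x,y)\big],\qquad b(s)=\sup_{D\times D}\big[u(x)-W(y,s)-\Phi(x,y)\big].$$
Both are nonnegative, as one sees by taking $x=y=x_0$. We claim that
$$b(s)\le a(\zeta^2s)+Cs\theta^2/t+Ch.\tag{4.9}$$

Let $j=\lfloor s/\varepsilon^2\rfloor$ and $s_i=i\zeta^2\varepsilon^2$, and define
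$$f_i=\sup_{D\times D}\big[V(x,s_i)-W_{j-i}(y)-\Phi(x,y)\big]_+\qquad(0\le i\le j).$$
Let $i<j$ and $x,y\in B_{d/4}(x_0)$. Using $W_{j-i}=NW_{j-i-1}$, then (4.5), and then (4.8), we get
$$\begin{aligned}V(x,s_i)-W_{j-i}(y)&\le\sup_{\nu\in\mathcal M^-}\int\big[V(x+\zeta\varepsilon z,s_{i+1})-W_{j-i-1}(y+\varepsilon z)\big]d\nu+Ch\varepsilon^2\\&\le f_{i+1}+\Phi(x,y)+C\varepsilon^2(\theta^2/t+h).\end{aligned}$$
Together with (4.7), this gives $f_i\le f_{i+1}+C\varepsilon^2(\theta^2/t+h)$. By (4.4), $b(s)\le f_0+Ch$ and $f_j\le a(\zeta^2s)+Ch$. Summing over $i$ proves (4.9).

**Step 4: iteration.** Since $\Phi$ is symmetric, the symmetry between $U$ and $W$ gives (4.9) with $a$ and $b$ exchanged. So $c=\max(a,b)$ satisfies
$$c(s)\le c(\zeta^2s)+Cs\theta^2/t+Ch .$$
Apply this $J=\lceil t^{-2}\rceil$ times, starting from $s=t$. Since $\sum_{i\ge0}\zeta^{2i}\le1/\theta$ and $Jh\le2t$,
$$c(t)\le c(\zeta^{2J}t)+C\theta+Ct .$$
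By (4.3), $c(s)\le C(\sqrt s+t)$. Moreover $\zeta^J\le e^{-\theta J}\le e^{-1/t}\le t$. Hence $c(t)\le C\theta$. Finally $Q(x_0)\le a(t)+b(t)$, which proves (4.6). $\square$

## 5. Proof of Theorem B

**Splitting the weights.** Let $d_j=\alpha_{j+1}-\alpha_j$ for $1\le j<n$. Since $\sum d_j=\alpha_n-\alpha_1$, the inequality in (V) says that
$$c_0:=\tfrac12\Big(\alpha_1-\sum_j(d_j)_-\Big)\ge0 .$$
Put
$$\beta_i^+=c_0+\sum_{j<i}(d_j)_+,\qquad\beta_i^-=c_0+\sum_{j\ge i}(d_j)_- .$$
Then $\alpha_i=\beta_i^++\beta_i^-$. Both sequences are nonnegative, $\beta^+$ is nondecreasing, and $\beta^-$ is nonincreasing. The sums $b^\pm=\sum_i\beta_i^\pm$ are positive, because $\beta_n^+\ge\alpha_n/2$ and $\beta_1^-\ge\alpha_1/2$.

Write $F^\pm(X)=\sum_i\beta_i^\pm\lambda_i(X)$. With $(e_i)$ ranging over orthonormal bases, define
$$Pf=f+\sup_{(e_i)}\sum_i\beta_i^+(A_{e_i}f-f),\qquad Nf=f+\inf_{(e_i)}\sum_i\beta_i^-(A_{e_i}f-f).$$
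These operators have the form required in Section 4. By Ky Fan's principle,
$$F^+(X)=\sup_{(e_i)}\sum_i\beta_i^+\langle Xe_i,e_i\rangle,\qquad F^-(X)=\inf_{(e_i)}\sum_i\beta_i^-\langle Xe_i,e_i\rangle .$$
So $T_\varepsilon=P+N-I$ is a scheme as in Section 3.

Averaging over the permutations of one basis shows that
$$\frac{Pf-f}{b^+}\ge\frac1n\sum_i(A_{e_i}f-f)\ge\frac{Nf-f}{b^-}.$$
Hence $f=T_\varepsilon f$ implies $Pf-f=f-Nf\ge0$.

**Bounds for $F^\pm$.** By the interior Lipschitz estimate, translation and scaling, we may assume that $u$ is a 1-Lipschitz solution on $\overline{B_4}$ with $u(0)=0$. It suffices to prove $|D^2u|\le C$ in $B_{1/4}$.

Take $u^\varepsilon$ from Lemma 2(ii) for the scheme $P+N-I$. Then $u^\varepsilon-u^\varepsilon(0)$ satisfies (H) with $\delta\to0$ as $\varepsilon\to0$. Its extension $U_0$ converges uniformly on $\mathbb R^n$ to a Lipschitz function $\tilde u$ that equals $u$ in $B_1$.

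Fix $t\in(0,\frac12]$ and an orthonormal basis. Let $\Pi=I+\sum_i\beta_i^+(A_{e_i}-I)$ and $k=\lfloor t/\varepsilon^2\rfloor$. Since $\Pi^kU_0\le U_k$, Proposition 4 gives, as $\varepsilon\to0$,
$$\Pi^k\tilde u-\tilde u\le Ct+o(1)\quad\text{uniformly in }B_{1/2}.$$
The operator $\Pi$ is linear and commutes with translations. So the same bound holds in $B_{1/4}$ for any mollification $w$ of $\tilde u$ at a scale below $1/4$.

Now $\Pi^kw(x)=\mathbb E\,w(x+Z)$, where $Z$ is a sum of $k$ independent symmetric steps of length at most $\varepsilon$. In particular $\mathbb E|Z|^4\le3t^2$. Taylor's formula gives
$$\Pi^kw-w=\frac{k\varepsilon^2}2\sum_i\beta_i^+\langle D^2w\,e_i,e_i\rangle+O\big(t^2\|D^4w\|_\infty\big).$$
Let $\varepsilon\to0$, divide by $t$, let $t\to0$, and take the supremum over bases. Argue in the same way with $W$. In $B_{1/4}$, where $w$ is simply the mollification of $u$, we obtain
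$$F^+(D^2w)\le C,\qquad F^-(D^2w)\ge-C,\tag{5.1}$$
with $C$ independent of the mollification scale.

**Conclusion.** For a symmetric matrix $X$,
$$nF^\pm(X)-b^\pm\operatorname{tr}X=\sum_{i<j}(\beta_j^\pm-\beta_i^\pm)(\lambda_j-\lambda_i).$$
So for $X=D^2w$, (5.1) implies
$$b^+\operatorname{tr}X+(\beta_n^+-\beta_1^+)(\lambda_n-\lambda_1)\le C,\qquad-b^-\operatorname{tr}X+(\beta_1^--\beta_n^-)(\lambda_n-\lambda_1)\le C .$$
These inequalities bound $|\operatorname{tr}X|$. They then bound $\lambda_n-\lambda_1$, unless both sequences $\beta^\pm$ are constant. In that case (PDE) is Laplace's equation and the theorem is classical. Otherwise $|D^2w|\le C$ in $B_{1/4}$, and we let the mollification scale tend to zero. $\square$

## 6. Proof of Theorem A(b) and (c)

Write
$$E(x,\rho)=\min_{\ell\text{ affine}}\ \sup_{B_\rho(x)}|u-\ell|,\qquad S_\xi u(x)=u(x+\xi)+u(x-\xi)-2u(x).$$

**Lemma 5.** (i) *Let $0<\gamma\le1$ and $0<\rho_0\le1$. Suppose $|u|\le K$ in $B_1(x)$ and $E(x,\rho)\le K\rho^{1+\gamma}$ for $\rho_0\le\rho\le1$. Then there is $p$ with $|p|\le CK$ such that*
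$$|u(y)-u(x)-p\cdot(y-x)|\le CK(|y-x|+\rho_0)^{1+\gamma}\qquad(y\in B_1(x)).$$

(ii) *Suppose $u$ is bounded in $B_{3\rho}$ and $|S_\xi u(x)|\le K$ for $x\in B_{2\rho}$ and $|\xi|\le\rho$. Then $E(0,\rho)\le CK$.*

*Proof.* (i) Take best affine approximations on the balls $B_{2^{-i}}(x)$ with $2^{-i}\ge\rho_0$. The first slope has length at most $CK$, and consecutive slopes differ by at most $CK2^{-i\gamma}$. Let $p$ be the last slope. For a given $y$, use the approximation on the smallest of these balls that contains $y$, and sum the geometric series.

(ii) For $x\in B_{2\rho}$ and small $\xi$ we have $2u(x+\xi)\le u(x)+u(x+2\xi)+K$. Taking upper limits shows that the upper semicontinuous envelope satisfies $u\le u^*\le u+K$ in $B_{2\rho}$. So $u^*$ is Borel, and $|S_\xi u^*|\le3K$ in $B_\rho$ for $|\xi|\le\rho$.

Let $w$ be the convolution of $u^*$ with an even mollifier at scale $\rho$. The Hessian of the mollifier is even and has integral zero. Hence $|w-u|\le CK$ and $|D^2w|\le CK\rho^{-2}$ in $B_\rho$. Take for $\ell$ the tangent plane of $w$ at $0$. $\square$

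By Lemma 5(i), translation and scaling, parts (b) and (c) reduce to the following statement:
$$\text{if $u$ solves (DPP) in $B_8$ and $|u|\le1$, then }E(0,\rho)\le C\rho^{1+\gamma}\text{ for }\varepsilon\le\rho\le1.\tag{6.1}$$
The remaining cases of the theorem, where $\varepsilon\ge r/8$ or $|x-z|\ge r/8$, follow from the bounds on $u$ and $p_x$, taking $p_x=0$ in the first case.

In proving (6.1) we may assume that $\varepsilon$ is small. We also use that (DPP) is invariant under adding affine functions and multiplying by positive constants.

### Proof of (b)

We use the compactness method [AL, CC]. By Theorem B we can fix $\vartheta\in(0,\frac14)$ such that every solution of (PDE) in $B_1$ bounded by 1 satisfies $E(0,\vartheta)\le\frac12\vartheta^{1+\gamma}$.

We claim that there is $\varepsilon_0>0$ such that every solution of (DPP) in $B_1$ with $\varepsilon\le\varepsilon_0$ and $|u|\le1$ satisfies $E(0,\vartheta)\le\vartheta^{1+\gamma}$. If not, take counterexamples with $\varepsilon\to0$. A subsequence converges on a countable dense set, and hence locally uniformly by part (a). The limit is continuous and solves (PDE) by Lemma 2(i). This contradicts the choice of $\vartheta$.

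By scaling, $E(0,\vartheta R)\le\vartheta^{1+\gamma}E(0,R)$ whenever $\varepsilon/\varepsilon_0\le R\le1$. Iteration gives (6.1) for $\rho\ge\varepsilon/\varepsilon_0$. Monotonicity of $E$ in $\rho$ extends it to $\rho\ge\varepsilon$. $\square$

### Proof of (c)

Now take
$$Pf=f+\alpha_n\sup_{|v|=1}(A_vf-f),\qquad Nf=f+\alpha_1\inf_{|v|=1}(A_vf-f).$$
Then (DPP) reads $Pu-u=u-Nu$. This quantity is nonnegative, since the supremum is at least the infimum. By part (a), after subtracting $u(0)$ and dividing by a constant, the function in (6.1) satisfies (H) with $\delta=\varepsilon$.

**Step 1: down to scale $\varepsilon^{1/12}$.** Let $t=\varepsilon^{1/6}$ and $k=\lfloor t/\varepsilon^2\rfloor$. Proposition 4 gives $U_k\le u+Ct$ in $B_{1/2}$.

Let $x\in B_{1/4}$ and $\xi=m\varepsilon v$, where $m\ge1$ is an integer, $|v|=1$ and $|\xi|\le1/8$. Consider the walk started at $x$ that moves by $\pm\varepsilon v$ with probability $\alpha_n/2$ each, and otherwise stays put. Stop it at the first time $\tau$ that it reaches $x\pm\xi$. Then $\mathbb E\tau=m^2/\alpha_n$.

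Let $\Pi$ be the transition operator of the stopped walk. We have $\Pi U_i\le U_{i+1}$ at every state; at the endpoints this is the inequality $U_i\le U_{i+1}$. Thus $\Pi^ku-u\le Ct$ at every state, and $\Pi^ku-u=0$ at the endpoints. Telescoping gives
$$\tfrac12S_\xi u(x)=\sum_{i\ge0}\Pi^{ik}(\Pi^ku-u)(x)\le Ct\sum_{i\ge0}\mathbb P(\tau>ik)\le Ct\Big(1+\frac{\mathbb E\tau}k\Big)\le C(t+|\xi|^2).$$
The lower bound follows in the same way from $W$.

By (H), rounding $|\xi|$ down to a multiple of $\varepsilon$ changes $S_\xi u$ by at most $4\varepsilon$. So the bound holds for all $|\xi|\le1/8$. Lemma 5(ii) now gives $E(0,\rho)\le C\rho^2$ for $\varepsilon^{1/12}\le\rho\le1/8$. This estimate is trivial for $1/8\le\rho\le8$, and also when $\varepsilon$ is not small.

After rescaling, every solution in a ball $B_R(x)$ with $R\ge\varepsilon$ satisfies
$$\frac{E(x,\rho)}{\rho^2}\le C\,\frac{E(x,R)}{R^2}\qquad\text{for }R(\varepsilon/R)^{1/12}\le\rho\le R.\tag{6.2}$$

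**Step 2: down to scale $\sqrt\varepsilon$.** Let $R_i=\varepsilon^{1-(11/12)^i}$. Then $R_0=1$ and $R_{i+1}=R_i(\varepsilon/R_i)^{1/12}$. Since $(11/12)^8<1/2$, we have $R_8<\sqrt\varepsilon$. Eight applications of (6.2) give
$$E(x,\rho)\le C\rho^2\qquad(x\in B_{1/2},\ \sqrt\varepsilon\le\rho\le1).$$
By Lemma 5(i), for each $x\in B_{1/2}$ there is $p$ with $|p|\le C$ such that
$$U_0(y)\le u(x)+p\cdot(y-x)+C(|y-x|^2+\varepsilon)$$
for $|y-x|<1/2$, where $U_0=u$. Since $U_0$ grows linearly, this holds for all $y\in\mathbb R^n$ after enlarging $C$. Applying $P^k$ and (4.1), we obtain
$$0\le U_k-u\le C_2\varepsilon\quad\text{in }B_{1/2},\qquad0\le k\le J:=\lceil1/\varepsilon\rceil.\tag{6.3}$$

**Step 3: almost convexity in $k$.** Fix $x_0\in B_{1/4}$. Put $\kappa=64C_2\varepsilon$, $\psi(x)=\kappa|x-x_0|^2$, and
$$m_k=\sup_{B_{1/2}}(U_k-u-\psi).$$
Then $m_0=0$, and $0\le m_k\le C_2\varepsilon$ for $k\le J$.

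Let $1\le k<J$. At points of $B_{1/2}$ with $|x-x_0|\ge1/8$, we have $U_k-u-\psi\le0$ by (6.3). At the other points $\overline{B_\varepsilon(x)}\subset B_{1/2}$. There, (4.2), the identity $U_k=PU_{k-1}$, and (4.1) give
$$3U_k\le U_{k+1}+NU_k+PU_{k-1}\le(u+Nu+Pu)+3\psi+m_{k+1}+m_k+m_{k-1}+2\kappa\varepsilon^2 .$$
Since $Nu+Pu=2u$, taking the supremum over $B_{1/2}$ yields
$$m_{k+1}-2m_k+m_{k-1}\ge-2\kappa\varepsilon^2 .$$
Summing twice gives $m_J\ge Jm_1-J^2\kappa\varepsilon^2$. Therefore
$$(Pu-u)(x_0)\le m_1\le C_2\varepsilon/J+J\kappa\varepsilon^2\le C\varepsilon^2 .$$
As $u-Nu=Pu-u$ and $\alpha_1\alpha_n>0$, we conclude that
$$|S_\xi u|\le C\varepsilon^2\quad\text{in }B_{1/4}\text{ whenever }|\xi|=\varepsilon.\tag{6.4}$$

**Step 4: arbitrary increments.** Let $\tau_\xi$ denote translation by $\xi$, and let $\Delta_\xi=\tau_\xi-I$. If $|\xi|\le2\varepsilon$, we can write $\xi=a+b$ with $|a|=|b|=\varepsilon$, because $n\ge2$. Then $\Delta_\xi=\Delta_a+\tau_a\Delta_b$. Every term in the expansion of $\Delta_\xi^3$ contains $\Delta_a^2$ or $\Delta_b^2$. By (6.4), $|\Delta_\xi^3u|\le C\varepsilon^2$ in $B_{1/5}$.

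We now use Whitney's theorem [Wh]: if a bounded function on a compact interval has all its third differences bounded by $K$, then it differs from a polynomial of degree at most two by at most $CK$, with $C$ absolute.

Apply this to $s\mapsto u(x+sv)$ on $[-\varepsilon,\varepsilon]$, where $x\in B_{1/8}$ and $|v|=1$. The approximation error is at most $C\varepsilon^2$. By (6.4), the second derivative of the polynomial is bounded by $C$. So $|S_\xi u|\le C\varepsilon^2$ in $B_{1/8}$ for all $|\xi|\le\varepsilon$.

For general $\xi\ne0$ let $m=\lceil|\xi|/\varepsilon\rceil$. Then $S_\xi u(x)$ is a sum of $m^2$ second differences with increment $\xi/m$, centered on the segment $[x-\xi,x+\xi]$. Hence
$$|S_\xi u(x)|\le C(|\xi|+\varepsilon)^2\qquad(x\in B_{1/16},\ |\xi|\le1/32).$$
Lemma 5(ii) gives $E(0,\rho)\le C\rho^2$ for $\varepsilon\le\rho\le1/32$, and the range $1/32\le\rho\le1$ is trivial. This is (6.1) with $\gamma=1$. $\square$
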